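\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\p}{\mathrm{p}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\theoremstyle{definition}
\newtheorem*{oss}{Remark}

\title[A priori estimates on flat hyperk\"ahler manifolds]{A short proof of the a priori estimates for fully non-linear elliptic equations on compact flat hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gentili and Zhang proved a $C^{2,\alpha}$-estimate for fully non-linear elliptic equations admitting a $\mathcal C$-subsolution on a compact flat hyperk\"ahler manifold. We give a short proof of their theorem. One application of the Alexandroff--Bakelman--Pucci argument bounds the solution and its full real Hessian at the same time, and the classical Evans--Krylov theory then applies. No gradient estimate, blow-up analysis, Liouville theorem or differentiation of eigenvalues is needed.
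\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of real dimension $4n$ carrying complex structures $I,J,K$ with $IJ=-JI=K$. A metric $g$ for which the three structures are orthogonal is called \emph{hyperhermitian}, and it is \emph{hyperk\"ahler} when they are also parallel. In this geometry the part of $i\partial\bar\partial$ is played by $\partial\partial_J$, where $\partial$ refers to $I$ and $\partial_J=J^{-1}\bar\partial J$. This operator sends real functions to $(2,0)$-forms $\Omega$ which are \emph{q-real}, meaning that $J\Omega=\bar\Omega$.

Alesker and Verbitsky \cite{AV} conjectured an analogue of the Calabi--Yau theorem for the Monge--Amp\`ere equation associated with $\partial\partial_J$. Alesker \cite{Alesker} solved this equation on compact flat hyperk\"ahler manifolds, and Dinew and Sroka \cite{DS} removed the flatness assumption. In the flat case Gentili and Zhang \cite{GZ} treated a much larger class of equations, modelled on those of Caffarelli, Nirenberg and Spruck \cite{CNS} and of Sz\'ekelyhidi \cite{Sze}.

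\medskip
Let us recall their setting. Suppose that $g$ is flat and hyperk\"ahler, and fix a smooth q-real $(2,0)$-form $\Omega$. For a real function $\phi$, the form $\Omega+\partial\partial_J\phi$ corresponds through $g$ to a hyperhermitian endomorphism $A_\phi$ of $TM$. In orthonormal quaternionic coordinates
\[
A_\phi=A_0+\mathrm{Hess}_\H\phi\,,\qquad A_0=(\Omega_{\bar rs})\,,\qquad \mathrm{Hess}_\H\phi=\left(\tfrac14\partial_{\bar q^r}\partial_{q^s}\phi\right).
\]
Writing $\lambda(A)\in\R^n$ for the eigenvalues of a hyperhermitian matrix $A$, the equation is
\begin{equation}\label{eq_main}
F(A_\phi):=f(\lambda(A_\phi))=h\,,
\end{equation}
with $h\in C^\infty(M,\R)$. The function $f$ is smooth and symmetric. Its domain is a symmetric open convex cone $\Gamma\subsetneq\R^n$, with vertex at $0$, which contains the positive orthant $\Gamma_n$. The pair $(f,\Gamma)$ is fixed throughout, and the structure conditions are:
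\begin{enumerate}
\itemsep0.2em
\item[C1)] $f$ is concave and all its partial derivatives $f_i$ are positive;
\item[C2)] $\sup_{\partial\Gamma}f:=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)<\inf_Mh$;
\item[C3)] $\lim_{t\to\infty}f(t\lambda)>\sigma$ whenever $\lambda\in\Gamma$ and $\sigma<\sup_\Gamma f$.
\end{enumerate}
A function $\phi$ is \emph{$\Gamma$-admissible} if $\lambda(A_\phi)\in\Gamma$ at every point.

\medskip
The purpose of this paper is to give a short proof of the main theorem of \cite{GZ}.

\begin{teor}[Gentili--Zhang]\label{teor_main}
Suppose that $(M,I,J,K,g)$ is compact, flat and hyperk\"ahler, and that \eqref{eq_main} has a $\mathcal C$-subsolution $\underline\phi$. Then every $\Gamma$-admissible solution $\phi$ of \eqref{eq_main}, normalized by $\sup_M\phi=0$, satisfies
\[
\|\phi\|_{C^{2,\alpha}}\leq C\,,
\]
where $\alpha\in(0,1)$ and $C>0$ are determined by $(M,I,J,K,g)$, $\Omega$, $h$ and $\underline\phi$.
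\end{teor}

Here, with the notation $\Gamma^\sigma=\{\lambda\in\Gamma\mid f(\lambda)>\sigma\}$, a \emph{$\mathcal C$-subsolution} is a function $\underline\phi\in C^2(M,\R)$, not necessarily $\Gamma$-admissible, such that
\[
\big(\lambda(A_{\underline\phi}(x))+\Gamma_n\big)\cap\partial\Gamma^{h(x)}\quad\text{is bounded for each }x\in M\,.
\]
Solutions are taken to be smooth, which is no restriction (see the last remark of the paper). In \cite{GZ} the theorem is used to solve the quaternionic Hessian equation and the Monge--Amp\`ere equation for $(n-1)$-quaternionic plurisubharmonic functions.

\medskip
The original proof follows the scheme of \cite{Sze}. It starts with a $C^0$-estimate, obtained by the Alexandroff--Bakelman--Pucci (ABP) method as in B\l ocki \cite{Blocki}. A maximum principle computation in the style of Hou, Ma and Wu \cite{HMW} then bounds the largest eigenvalue of $A_\phi$ in terms of the gradient. The gradient is controlled by a blow-up argument and a Liouville theorem, after Dinew and Ko\l odziej \cite{DK}, and Evans--Krylov theory concludes.

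The simplest earlier proof known to us is that of Gentili and Vezzoni \cite{GV}, which also covers non-flat hyperk\"ahler metrics. They keep the first two steps, but obtain a bound which is linear in the gradient, so that $W^{2,p}$-estimates and interpolation can replace the Liouville theorem. For complex equations, other ways around the Liouville theorem have recently been found by Chu and Liu \cite{CL} and by Guo and Song \cite{GS}. Under additional conditions on $f$, the latter paper also bounds the complex Hessian without a prior gradient estimate, by means of Green's functions.

\medskip
We replace all the steps preceding Evans--Krylov theory by a single one. The ABP argument is applied, not to $\phi$, but to
\[
w=\phi_{\xi\xi}+N(\underline\phi-\phi)\,,
\]
where $\xi$ is a constant unit vector and $N$ is a large constant. Concavity and the subsolution show that the linearized operator, applied to $w$, is bounded below by a multiple of its \emph{smallest} eigenvalue. This is enough to make the contact set large, however degenerate the operator may be elsewhere. Hence $w$ is almost maximal on a set of definite measure, and an elementary integral bound controls its maximum.

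Several ingredients are borrowed. The contact set argument is the one used for the $C^0$-estimate in \cite{Blocki,Sze}, and Lemma \ref{lem_sub} is a variant of inequalities of Guan \cite{Guan} and Sz\'ekelyhidi \cite[Proposition 6]{Sze}. Guo, Phong and Tong \cite{GPT} applied the ABP principle to the gradient of solutions of the complex Monge--Amp\`ere equation. The idea that ellipticity is only needed at contact points appears, for instance, in Imbert and Silvestre \cite{IS}. Our contribution is the observation that one such argument gives the whole $C^2$-estimate. Apart from textbook facts, the only result we quote is the interior $C^{2,\alpha}$-estimate for concave uniformly elliptic equations in Euclidean space.

\medskip
In section \ref{Integral} we fix the notation and prove the integral bounds. Section \ref{C2} contains the $C^2$-estimate, and in section \ref{C2a} we deduce Theorem \ref{teor_main}.

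\section{Integral estimates}\label{Integral}

From now on the hypotheses of Theorem \ref{teor_main} are in force. Constants depend only on the data listed there, and the value of $C$ may vary.

It is convenient to work in real terms. Fix $r\in(0,1)$ smaller than the injectivity radius of $M$. Since $g$ is flat and $I,J,K$ are parallel, normal coordinates identify any closed ball of radius $r$ with $\bar B_r\subset\H^n=\R^{4n}$, endowed with its standard constant structure. We call these coordinates a \emph{flat chart}. We denote by $D^2u$ the real Hessian and by $\Delta u=\tr D^2u$ the Riemannian Laplacian.

Let $\Sym$ be the space of real symmetric $4n\times4n$ matrices, with the inner product $\langle X,Y\rangle=\frac14\tr(XY)$. Hyperhermitian matrices form the subspace $\Hyp\subset\Sym$ of matrices commuting with $I,J,K$, each $\lambda_i$ being repeated four times in the real spectrum. The orthogonal projection onto $\Hyp$ is
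\[
\p(X)=\tfrac14(X-IXI-JXJ-KXK)\,.
\]
The quadratic forms of $\mathrm{Hess}_\H u$ and $\p(D^2u)$ agree: on a unit vector, both give one quarter of the Laplacian of $u$ along the quaternionic line it spans. Therefore
\begin{equation}\label{eq_A}
A_u=A_0+\p(D^2u)\,.
\end{equation}

\begin{lem}\label{lem_int}
There are constants $C_0,C>0$ such that
\[
\Delta\phi\geq-C_0\,,\qquad\int_M|\phi|\leq C\,,\qquad\int_M|D^2\phi|^2\leq C\sup_M\Delta\phi\,.
\]
\end{lem}

\begin{proof}
Every $\lambda\in\Gamma$ has $\sum_i\lambda_i>0$. Otherwise, averaging over permutations, $\Gamma$ would contain a non-positive multiple of $\mathbf 1=(1,\dots,1)$, hence the origin, and being an open cone it would be $\R^n$. Thus $\tr A_0+\Delta\phi=\tr A_\phi>0$, which gives the first bound.

Let $\mathcal G\geq0$ be a Green function of $M$ (see \cite[Theorem 4.13]{Aubin}). At a point $x$ where $\phi(x)=0$, Green's formula gives the second bound:
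\[
\frac1{\Vol(M)}\int_M|\phi|=-\int_M\mathcal G(x,\cdot)\,\Delta\phi\leq C_0\int_M\mathcal G(x,\cdot)\leq C\,.
\]
Finally, integrating by parts on the flat manifold $M$ and using $\int_M\Delta\phi=0$, we get
\[
\int_M|D^2\phi|^2=\int_M(\Delta\phi)^2=\int_M\Delta\phi\,(\Delta\phi+C_0)\leq C_0\Vol(M)\sup_M\Delta\phi\,.\qedhere
\]
\end{proof}

\section{$C^2$-estimate}\label{C2}

In this section we bound $\phi$ and $D^2\phi$ together. We need two inequalities for the linearized operator, and both come from the fact that $f$ lies below its tangent planes.

Any $A\in\Hyp$ can be written as $A=\sum_{i=1}^n\lambda_i\Pi_i$, where the $\Pi_i$ are the orthogonal projections onto $n$ mutually orthogonal quaternionic lines. When $\lambda=(\lambda_1,\dots,\lambda_n)\in\Gamma$ we set
\[
P_A=\sum_{i=1}^nf_i(\lambda)\,\Pi_i\in\Hyp\,.
\]
This matrix is positive definite. It depends only on $A$, since by symmetry $f_i(\lambda)=f_j(\lambda)$ when $\lambda_i=\lambda_j$. The next lemma is the usual Schur--Horn argument (cf. \cite{Sze,GZ}).

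\begin{lem}\label{lem_alg}
Let $A,A'\in\Hyp$ with $\lambda=\lambda(A)\in\Gamma$. For a suitable ordering $\mu=(\mu_1,\dots,\mu_n)$ of the eigenvalues of $A'$,
\begin{equation}\label{eq_order}
\langle P_A,A'-A\rangle\geq\sum_{i=1}^nf_i(\lambda)(\mu_i-\lambda_i)\,.
\end{equation}
If moreover $\lambda(A')\in\Gamma$, then
\begin{equation}\label{eq_tangent}
F(A')\leq F(A)+\langle P_A,A'-A\rangle\,.
\end{equation}
\end{lem}

\begin{proof}
Write $A'=\sum_j\mu_j\Pi'_j$ as above. The numbers $s_{ij}=\langle\Pi_i,\Pi'_j\rangle$ are non-negative and satisfy $\sum_is_{ij}=\sum_js_{ij}=1$. By Birkhoff's theorem, the matrix $(s_{ij})$ is a convex combination of permutation matrices. Hence $\langle P_A,A'\rangle=\sum_{i,j}s_{ij}f_i(\lambda)\mu_j$ is at least $\sum_if_i(\lambda)\mu_{\pi(i)}$ for some permutation $\pi$. As $\langle P_A,A\rangle=\sum_if_i(\lambda)\lambda_i$, this proves \eqref{eq_order}. If $\mu\in\Gamma$, the right-hand side of \eqref{eq_order} is at least $f(\mu)-f(\lambda)$ by concavity.
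\end{proof}

At each point of $M$, with $P=P_{A_\phi}$ and $\lambda=\lambda(A_\phi)$, we define
\[
Lu=\langle P,D^2u\rangle=\langle P,\p(D^2u)\rangle\,,\qquad\mathcal F=\sum_{i=1}^nf_i(\lambda)\,,\qquad f_{\min}=\min_if_i(\lambda)>0\,.
\]
Note that $\langle P,\Id\rangle=\mathcal F$ and $P\geq f_{\min}\Id$.

\begin{lem}\label{lem_second}
There is a constant $C_1>0$ such that, in any flat chart and for any constant unit vector $\xi\in\R^{4n}$,
\[
L(\phi_{\xi\xi})\geq-C_1(1+\mathcal F)\,.
\]
\end{lem}

\begin{proof}
Fix $x\in B_r$. By \eqref{eq_main} and \eqref{eq_tangent}, the function $y\mapsto\langle P(x),A_\phi(y)\rangle-h(y)$ has a minimum at $y=x$. Its second derivative in the direction $\xi$ is non-negative there, so by \eqref{eq_A}
\[
L(\phi_{\xi\xi})\geq h_{\xi\xi}-\langle P,(A_0)_{\xi\xi}\rangle\geq-C_1(1+\mathcal F)\qquad\text{at }x\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_sub}
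There are constants $\delta,T>0$ such that, everywhere on $M$,
\[
L(\underline\phi-\phi)\geq\delta(1+\mathcal F)-Tf_{\min}\,.
\]
\end{lem}

\begin{proof}
Let $\mu(x)=\lambda(A_{\underline\phi}(x))$ and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. We claim that, for suitable $\delta,T>0$,
\begin{equation}\label{eq_claim}
\mu(x)-\delta\mathbf 1+Te_k\in\Gamma^{h(x)+\delta}\qquad\text{for all }x\in M\text{ and }k=1,\dots,n\,.
\end{equation}
This condition does not involve $\phi$, and by symmetry it does not depend on the ordering of $\mu(x)$. It is open in $x$. It is also preserved when $\delta$ decreases or $T$ increases, because $\Gamma+\bar\Gamma_n\subseteq\Gamma$ and $f_i>0$. By compactness it suffices to find $\delta,T$ for one point $x$ at a time.

Fix $x$ and put $\mu=\mu(x)$, $\sigma=h(x)$. The set $\Gamma^\sigma$ is non-empty, since $f$ takes the value $\sigma$ and $f_i>0$. The ray $\{\mu+te_k+s\mathbf 1\mid s>0\}$ lies in $\mu+\Gamma_n$, so for $t$ large it misses $\partial\Gamma^\sigma$, by the definition of $\mathcal C$-subsolution. Its points with $s$ large belong to $\Gamma^\sigma$, hence so does the whole ray. The endpoint $\mu+te_k$ is then in the closure of $\Gamma^\sigma$, which is contained in $\Gamma$ by C2. As $f_k>0$, we obtain $\mu+(t+1)e_k\in\Gamma^\sigma$. Thus \eqref{eq_claim} holds at $x$ with $T=t+1$ and $\delta$ small, and the claim is proved.

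Now, at a given point, order $\mu$ as in Lemma \ref{lem_alg} with $A=A_\phi$ and $A'=A_{\underline\phi}$, and choose $k$ with $f_k(\lambda)=f_{\min}$. By \eqref{eq_claim}, concavity and \eqref{eq_order},
\[
\begin{split}
\delta\leq f(\mu-\delta\mathbf 1+Te_k)-f(\lambda)&\leq\sum_{i=1}^nf_i(\lambda)(\mu_i-\lambda_i)-\delta\mathcal F+Tf_{\min}\\
&\leq L(\underline\phi-\phi)-\delta\mathcal F+Tf_{\min}\,,
\end{split}
\]
which is the assertion.
\end{proof}

We come to the main step.

\begin{prop}\label{prop_C2}
There is a constant $C>0$ such that $\|\phi\|_{C^0}+\|D^2\phi\|_{C^0}\leq C$.
\end{prop}

\begin{proof}
Adding a constant to $\underline\phi$ we may assume $\inf_M\underline\phi=0$, so that $\psi:=\underline\phi-\phi\geq|\phi|$. Set $N=(C_1+2)/\delta$ and
\[
W=\max\left\{D^2\phi(\xi,\xi)+N\psi(x)\mid x\in M,\ \xi\in T_xM,\ |\xi|=1\right\}.
\]
Summing over an orthonormal basis and using $\psi\geq|\phi|$, we find
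\begin{equation}\label{eq_W}
\Delta\phi+4nN|\phi|\leq4nW\,,\qquad D^2\phi\leq W\,\Id\,.
\end{equation}
Since $\Delta\phi\geq-C_0$, an upper bound for $W$ controls both $|\phi|$ and $|D^2\phi|$. We may suppose $W\geq1$.

Let the maximum be attained at $(x_0,\xi)$. In a flat chart centered at $x_0$, regard $\xi$ as a constant vector and define on $\bar B_r$
\[
w=\phi_{\xi\xi}+N\psi\,,\qquad v=|x|^2-w\,.
\]
Then $w\leq w(0)=W$. As $L|x|^2=2\mathcal F$, Lemmas \ref{lem_second} and \ref{lem_sub} give
\begin{equation}\label{eq_Lv}
Lv\leq(2+C_1-N\delta)(1+\mathcal F)+NTf_{\min}=NTf_{\min}\,.
\end{equation}
Consider the set
\[
E=\left\{x\in B_r\mid D^2v(x)\geq0\,,\ w(x)\geq W-1\right\}.
\]
On $E$ we have $Lv\geq\frac14f_{\min}\Delta v$, because $P\geq f_{\min}\Id$ and $D^2v\geq0$. When we compare this with \eqref{eq_Lv} the factor $f_{\min}$ cancels, leaving $\Delta v\leq4NT$. Consequently
\begin{equation}\label{eq_det}
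0\leq\det D^2v\leq(4NT)^{4n}\qquad\text{on }E\,.
\end{equation}

Next we check that $B_r\subseteq Dv(E)$. Let $|a|<r$. The function $v(x)-a\cdot x$ equals $-W$ at the origin, while on $\partial B_r$ it is at least $r^2-W-|a|r>-W$. So it attains its minimum at some interior point $x$. There $Dv(x)=a$, $D^2v(x)\geq0$ and $v(x)-a\cdot x\leq-W$. The last inequality gives $w(x)\geq W+|x|^2-a\cdot x\geq W-1$, so $x\in E$.

The area formula and \eqref{eq_det} now yield
\[
\Vol(B_r)\leq\int_E\det D^2v\leq(4NT)^{4n}\Vol(E)\,.
\]
On the other hand $\Delta\phi\leq4nW$ by \eqref{eq_W}, so Lemma \ref{lem_int} and the Cauchy--Schwarz inequality give
\[
(W-1)\Vol(E)\leq\int_Ew\leq\int_M\left(|D^2\phi|+N\psi\right)\leq C\big(\sqrt W+1\big)\,.
\]
Together, the last two inequalities show that $W-1\leq C(\sqrt W+1)$. Hence $W\leq C$.
\end{proof}

\begin{oss}
Flatness matters in Lemma \ref{lem_second}. On a curved manifold, commuting derivatives produces an error of size $\mathcal F|D^2\phi|$, which \eqref{eq_Lv} cannot absorb. So the proof as written does not cover the non-flat case treated in \cite{GV}.
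\end{oss}

\section{Proof of Theorem \ref{teor_main}}\label{C2a}

By Proposition \ref{prop_C2} the equation is uniformly elliptic along $\phi$, and it remains to apply the Evans--Krylov theorem. We use it in the following form, due to Caffarelli.

\begin{teor}[{\cite[Theorems 6.6 and 8.1]{CC}}]\label{teor_EK}
Let $G\colon\Sym\to\R$ be concave, and suppose that for some $\theta>0$
\begin{equation}\label{eq_unif}
\theta\tr Y\leq G(X+Y)-G(X)\leq\theta^{-1}\tr Y\qquad\text{for all }X,Y\in\Sym\text{ with }Y\geq0\,.
\end{equation}
Let $S\in C^1(\bar B_r,\Sym)$ and $h\in C^1(\bar B_r,\R)$. If $u\in C^2(\bar B_r)$ solves $G(S(x)+D^2u)=h$, then $u\in C^{2,\alpha}(B_{r/2})$ and
\[
\|u\|_{C^{2,\alpha}(B_{r/2})}\leq C\left(1+\|u\|_{C^0(B_r)}\right).
\]
Here $\alpha\in(0,1)$ depends only on $n$ and $\theta$, while $C$ depends also on $r$, $|G(0)|$, $\|S\|_{C^1}$ and $\|h\|_{C^1}$.
\end{teor}

In the notation of \cite{CC} the operator is $(X,x)\mapsto G(S(x)+X)-G(S(x))$. It is concave and uniformly elliptic in $X$, it vanishes at $X=0$, and it is Lipschitz in $x$ uniformly in $X$.

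To put \eqref{eq_main} in this form we replace $F$ by an envelope of tangent planes, a device used for complex equations by Wang \cite{Wang} and by Tosatti, Wang, Weinkove and Yang \cite{TWWY}.

\begin{proof}[Proof of Theorem $\ref{teor_main}$]
By Proposition \ref{prop_C2} there is a constant $R$ such that $\lambda(A_\phi)$ takes values in
\[
\Lambda=\left\{\lambda\in\Gamma\mid f(\lambda)\geq\inf_Mh\,,\ |\lambda|\leq R\right\}.
\]
By C2 this is a compact subset of $\Gamma$. Hence on $\Lambda$ the function $f$ is bounded and the $f_i$ lie between two positive constants. For $X\in\Sym$ define
\[
G(X)=\inf\left\{F(A)+\langle P_A,X-A\rangle\mid A\in\Hyp\,,\ \lambda(A)\in\Lambda\right\}.
\]
The affine functions in this infimum are uniformly bounded at $X=0$, and they all satisfy \eqref{eq_unif} with the same $\theta$. So $G$ is finite, concave and satisfies \eqref{eq_unif}, with $\theta$ and $G(0)$ determined by the data.

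Since $P_A\in\Hyp$ we have $G(X)=G(\p(X))$. Moreover $G(A')=F(A')$ for every $A'\in\Hyp$ with $\lambda(A')\in\Lambda$: one inequality is \eqref{eq_tangent}, and the other follows by taking $A=A'$. Therefore, in any flat chart,
\[
G(A_0+D^2\phi)=G(A_\phi)=F(A_\phi)=h\,.
\]
Theorem \ref{teor_EK} and the bound on $\|\phi\|_{C^0}$ from Proposition \ref{prop_C2} give $\|\phi\|_{C^{2,\alpha}(B_{r/2})}\leq C$. The center of the chart is arbitrary, so the theorem follows.
\end{proof}

\begin{oss}
Condition C3 has not been used, and Proposition \ref{prop_C2} requires only four derivatives of $\phi$. A $\Gamma$-admissible solution of class $C^2$ is in any case smooth. Indeed, the argument of this section, with $R$ allowed to depend on $\phi$, shows that it is of class $C^{2,\alpha}$ for some $\alpha$, and Schauder theory does the rest.
\end{oss}

\end{document}
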